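\documentclass[amsmath,amssymb,aps,pra,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Sx}{{\mathcal S}}
\newcommand{\n}{{\bm n}}
\newcommand{\rr}{{\bm r}}

\begin{document}

\title{How sharply photons can be localized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons confined to a bounded region always leave a trace outside it. We determine how small this trace can be. For photons of mean wave number $\bar k$ and any region of diameter $2R$, field measurements outside the region reveal at least the fraction $1/(1+e^{\pi x})$ of the photons, where $x=\bar kR$. For a ball and large $x$, the smallest possible fraction equals $x^{-1}\exp(-\pi x+\pi\lambda x^{1/3})$ up to constant factors, where $-\lambda=-2.338\ldots$ is the first zero of the Airy function. The same law governs the photon number density and, with the energy-weighted mean wave number, the energy density. The least infidelity between a single photon and a strictly localized state is smaller by one more factor of $x$. Our main tool is a representation of photon wave functions in which the tail becomes a Fermi function and the energy becomes a difference operator.
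\end{abstract}
\maketitle

\section{Introduction}

The localization of photons has been debated since Landau and Peierls introduced a photon wave function in 1930 \cite{lp}. Gulla and Skaar have recently reviewed the subject \cite{rev}. Its qualitative side is settled. Knight showed that an excitation with a bounded number of quanta cannot look like the vacuum outside a bounded region \cite{knight}, and his theorem has been extended to mixed states \cite{mixed}. Bialynicki-Birula and Bialynicka-Birula showed that the electric or the magnetic field of a photon can be confined at one instant, but never both \cite{bb}. Federico and Jauslin proved that the energy density of a single photon vanishes on no open set \cite{fj}.

These theorems do not say how much of a photon must remain outside. The Paley-Wiener limit \cite{loc} restricts the fall-off of a fixed state at infinity, and the photon uncertainty relation \cite{unc} restricts second moments. The closest work is that of Gulla, Ryen, and Skaar \cite{gs,grs,rgs}. They constructed strictly localized states close to single photons and bounded the fidelity with a prescribed photon in terms of the tail of that photon. To our knowledge, the smallest tail compatible with a given region and a given energy has not been found, even to leading exponential order.

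In this paper we find it up to a constant factor. Let $-\lambda$ be the first zero of the Airy function, and define $y(x)$ and $L(x)$ for $x>0$ by
\begin{align}\label{L}
y+\lambda y^{1/3}=x,\qquad L(x)=\frac{e^{-\pi y}}{x+2}.
\end{align}
The function $L$ is decreasing, and for large $x$
\begin{align}
L(x)\sim x^{-1}\exp\left(-\pi x+\pi\lambda x^{1/3}\right).
\end{align}
We show that $L(\bar kR)$ is the optimal tail of photons with mean wave number $\bar k$ outside a ball of radius $R$. The lower bound holds for every region of diameter $2R$ and for any number of photons, however they are entangled or mixed.

Several of our tools are borrowed. We decompose the field into plane pulses, as in the theory of Lax and Phillips \cite{lax}. We then use the variable $s$ that diagonalizes the finite Hilbert transform \cite{kp}. In quantum field theory $s$ is known as the modular energy \cite{hl}. It is known that its mean value is at most $\bar kR/2$ \cite{bc}, a fact related to the Bekenstein bound \cite{casini,hlm,bw}. The mean value is not enough here, because $s$ is unbounded below. Our main step is a sharp estimate of the {\em distribution} of $s$ at a given energy. Exponential lower bounds of a different kind for the truncated Hilbert transform were obtained in \cite{aps}.

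The plane pulses are introduced in Sec.~\ref{pulses}. In Sec.~\ref{measures} we define the measures of delocalization and state the result. The modular wave function is described in Sec.~\ref{modular}. It gives the lower bounds in Sec.~\ref{lower} and the states that attain them in Sec.~\ref{upper}. Finally, in Sec.~\ref{fidelity} we compare single photons with strictly localized states. The one-dimensional estimates are proved in the appendices.

We consider the free field at $t=0$ and set $\hbar=c=\varepsilon=\mu=R=1$. The localization region $\Omega$ is a compact set of diameter at most 2. Fourier transforms of functions of one variable are written as $\tilde g(k)=\int dt\,e^{ikt}g(t)$. The letter $C$ stands for positive constants that depend neither on the state nor on the region.

\section{Decomposition of the field into plane pulses}\label{pulses}

We write the wave vector as $k\n$, with $|\n|=1$. A one-photon wave function $f(k,\n)$ is a complex vector orthogonal to $\n$, with the norm $\|f\|^2=\int d\n\int_0^\infty dk\,|f|^2$. The electric and magnetic fields form the six-component operator
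\begin{align}
\hat{\bm G}=(\hat{\bm D},\hat{\bm B})={}&\frac{i}{4\pi^{3/2}}\int\!d\n\!\int_0^\infty\!\!dk\,k^{3/2}\nonumber\\
&\times({\bm a},\n\times{\bm a})\,e^{ik\n\cdot\rr}+{\rm H.c.},
\end{align}
where ${\bm a}(k,\n)$ are the transverse annihilation operators.

For a transverse function $Z(k,\n)$ defined for {\em both} signs of $k$, let
\begin{align}\label{W}
\W[Z](\rr)=\frac{i}{4\pi^{3/2}}\int\!d\n\!\int_{-\infty}^\infty\!\!dk\,k\,(Z,\n\times Z)\,e^{ik\n\cdot\rr}.
\end{align}
Functions given only for $k>0$ are extended by zero. In particular, $\langle0|\hat{\bm G}(\rr)|f\rangle=\W[\sqrt k f](\rr)$.

The points $(k,\n)$ and $(-k,-\n)$ have the same wave vector, but they contribute orthogonal six-vectors $(Z,\n\times Z)$ and $(Z',-\n\times Z')$. Plancherel's theorem therefore shows that $\W$ is an isometry. Complex conjugation reverses the sign of $k$:
\begin{align}\label{iso}
\int\!d^3r\,|\W[Z]|^2=\|Z\|^2,\quad \W[Z]^*=\W[Z^*(-k,\n)].
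\end{align}

Two families of fields will be needed. For each $\n$ the projection $-\n\cdot\Omega$ lies in an interval $[t_\n-1,t_\n+1]$, whose center can be chosen continuous in $\n$. Let ${\bm e}(\n)$ be a real, square-integrable transverse vector, and let $g(t)$ be smooth with compact support in $|t|>1$. Then
\begin{align}\label{out}
\W[e^{ikt_\n}\tilde g\,{\bm e}]=-\int\!\frac{d\n}{2\sqrt\pi}\,g'(-\n\cdot\rr-t_\n)({\bm e},\n\times{\bm e}).
\end{align}
This field vanishes in a neighborhood of $\Omega$.

Next, let $g$ be smooth with compact support in $|t|<1$, and let ${\bm e}_0(\n)=\sqrt{3/8\pi}\,\n\times{\bm m}$, with a fixed real unit vector ${\bm m}$. After the angular integration, the electric and magnetic parts of $\W[k^2\tilde g\,{\bm e}_0]$ are proportional to
\begin{align}
{\bm\nabla}\!\times\!{\bm m}\frac{g'(r)-g'(-r)}{r},\quad
{\bm\nabla}\!\times\!{\bm\nabla}\!\times\!{\bm m}\frac{g(r)-g(-r)}{r}.
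\end{align}
Both vanish outside the unit ball. A similar dipole field was used in \cite{rgs}. Separating the two signs of $k$ and using Eq.~(\ref{iso}), we obtain
\begin{align}\label{in}
\W[1_{k>0}k^2\tilde g\,{\bm e}_0]=-\W[1_{k>0}k^2\widetilde{g^*}{\bm e}_0]^*\quad(r\ge1).
\end{align}

\section{Measures of delocalization}\label{measures}

We admit every density operator that commutes with the photon number and has a finite mean photon number $N>0$. This includes all $N$-photon states. Let $\gamma=\sum_jp_j|f_j\rangle\langle f_j|$ be its one-photon density matrix, normalized to unit trace. The mean wave number and its energy-weighted version are
\begin{align}
x={\rm Tr}(\gamma k),\qquad x_E=\frac{{\rm Tr}(\gamma k^2)}{{\rm Tr}(\gamma k)}.
\end{align}
In ordinary units $x=ER/N\hbar c$, where $E$ is the mean energy. Each of these numbers is assumed finite where it is used.

The first measure makes the operational criterion of \cite{bb} quantitative. Let $T(\rr)$ be a real, smooth test function with compact support outside $\Omega$. The smeared field is a quadrature,
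\begin{align}
\int\!d^3r\,T\cdot\hat{\bm G}=X(w_T),\quad X(w)=a(w)+a^\dagger(w),
\end{align}
where $w_T$ is determined by
\begin{align}\label{wT}
\langle w_T,f\rangle=\int\!d^3r\,T\cdot\W[\sqrt kf].
\end{align}
We denote by $\Sx$ the closure of the real vector space of all $w_T$. The vacuum variance of $X(w)$ is $\|w\|^2$, and the photons increase it by $2N\langle w,\gamma w\rangle$. We define the {\em visible fraction} of the photons as
\begin{align}\label{nu}
\nu=\sup\sum_i\frac{\langle X(w_i)^2\rangle-1}{4N}=\frac12\sup\sum_i\langle w_i,\gamma w_i\rangle.
\end{align}
The supremum runs over finite sets in $\Sx$ with ${\rm Re}\langle w_i,w_j\rangle=\delta_{ij}$. Since $X(w)^2+X(iw)^2-2=4a^\dagger(w)a(w)$ for a unit vector $w$, an observer with access to all of space would find $\nu=1$.

The next two measures are the tails of the densities considered in \cite{bb}. Cook's photon number density \cite{cook} and the normally ordered energy density have the fractions
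\begin{subequations}
\begin{align}
\eta_N&=\sum_jp_j\int_{\rr\notin\Omega}\!d^3r\,|\W[f_j]|^2,\\
\eta_E&=\frac{1}{x}\sum_jp_j\int_{\rr\notin\Omega}\!d^3r\,|\W[\sqrt kf_j]|^2
\end{align}
\end{subequations}
outside $\Omega$. The tail $\eta_E$ must be compared with $x_E$ rather than $x$. An admixture of very soft photons can lower $x$ at will while hardly changing $\eta_E$.

The last measure was introduced in \cite{grs,rgs}. A unit vector $\Psi$ in Fock space is {\em strictly localized} in $\Omega$ if every operator $e^{iX(w)}$, $w\in\Sx$, has the same expectation value in $\Psi$ as in the vacuum \cite{knight}. For a pure one-photon state $f$ we put
\begin{align}
\delta=1-\sup_\Psi|\langle\Psi|f\rangle|^2,
\end{align}
where $\Psi$ runs over the strictly localized vectors.

Our result has two parts, which involve two absolute constants $C_1,C_2>0$.

{\em (i) For every region of diameter at most $2R$ and every admitted state,}
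\begin{subequations}\label{main}
\begin{gather}
\nu\ge\frac{1}{1+e^{\pi x}},\label{m1}\\
\nu\ge C_1L(x),\quad\eta_N\ge C_1L(x),\quad\eta_E\ge C_1L(x_E).\label{m2}
\end{gather}
{\em For every pure one-photon state,}
\begin{align}\label{m3}
\delta\ge C_1\frac{L(x)}{x+2}.
\end{align}
\end{subequations}

{\em (ii) Let $\Omega$ be a ball of radius $R$ and let $x>0$. For each of $\nu,\eta_N,\eta_E$ there is a pure one-photon state for which this measure is at most $C_2L(x)$. There is also one with $\delta\le C_2L(x)/(x+2)$. The mean wave numbers of these states (energy-weighted in the case of $\eta_E$) are at most $x/R$.}

Placing $N$ photons in one mode leaves $\gamma$ unchanged. The bounds (\ref{m2}) are therefore sharp for every $N$.

\section{The modular wave function}\label{modular}

In this section all functions are scalar. For $h\in\{\frac12,1,2,\frac52\}$ we define the positive functions
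\begin{align}
\rho_h(s)&=\frac{4^he^{\pi s}|\Gamma(h+is)|^2}{2\pi\Gamma(2h)},\\
\omega_h(s)&=2\left|\frac{\Gamma\left((h+1+is)/2\right)}{\Gamma\left((h+is)/2\right)}\right|^2.
\end{align}
Clearly $\rho_h(-s)=e^{-2\pi s}\rho_h(s)$. By Stirling's formula, $\rho_h(s)+\rho_h(-s)$ lies between two constant multiples of $(1+|s|)^{2h-1}$, and both $\omega_h-|s|$ and $\omega_h'$ are bounded. We shall use the special cases
\begin{align}
\rho_{1/2}=\frac{2}{1+e^{-2\pi s}},\qquad\omega_1=s\coth\frac{\pi s}{2}.
\end{align}

In Appendix~\ref{aU} we construct a unitary map $U_h$ from $L^2(0,\infty)$ onto $L^2(-\infty,\infty)$. We call $\varphi(s)=(U_hf)(s)$ the {\em modular wave function} of $f(k)$. It has two properties.

The first property concerns localization. The positive-frequency part of a pulse $g(t)$ is defined as
\begin{align}
g_+(k)=\frac{k^{h-1/2}\,\tilde g(k)}{\sqrt{\Gamma(2h)}},\qquad k>0.
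\end{align}
Smooth pulses with compact support in $|t|<1$ correspond one to one to functions $v(\xi)$ in $C_c^\infty(\mathbb R)$, and
\begin{subequations}\label{Uin}
\begin{gather}
g\left(\tanh\tfrac\xi2\right)=2\left(\cosh\tfrac\xi2\right)^{2-2h}v(\xi),\\
U_hg_+=\sqrt{\rho_h(s)}\,\tilde v(s).
\end{gather}
\end{subequations}
Those with compact support in $|t|>1$ correspond to $v$ in $C_c^\infty(\mathbb R\setminus\{0\})$, and
\begin{subequations}\label{Uout}
\begin{gather}
g\left(\coth\tfrac\xi2\right)=-2\left(i\sinh\tfrac\xi2\right)^{2-2h}v(\xi),\\
U_hg_+=\sqrt{\rho_h(-s)}\,\tilde v(s).
\end{gather}
\end{subequations}

The second property concerns the energy. With $u=\sqrt{\omega_h}\,\varphi$, we have
\begin{align}\label{energy}
\int_0^\infty\!\!dk\,k|f|^2=\int\!ds\,s|\varphi|^2+\int\!\frac{d\theta}{2\pi}\cosh\theta\,|\tilde u(\theta)|^2
\end{align}
whenever the last integral is finite. Moreover, every $f$ of finite energy satisfies
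\begin{align}\label{ineq}
\int_0^\infty\!\!dk\,k|f|^2\ge\int\!ds\left[(s+\omega_h)|\varphi|^2+\tfrac12|u'|^2\right].
\end{align}

For large positive $s$, the right side of Eq.~(\ref{ineq}) describes a particle in the linear potential $2s$. A small tail requires this particle to stay to the right of a wall. This is the origin of the Airy function, and it leads to the two estimates on which the paper rests. Let
\begin{align}
M(\sigma)=\int_{-\infty}^\sigma\!ds\,|\varphi(s)|^2.
\end{align}
In Appendix~\ref{alow} we prove that every normalized $f$ with mean wave number $x$ satisfies
\begin{align}\label{key}
M\left(\tfrac12y+s_0\right)\ge\frac{1}{x+2},
\end{align}
where $y=y(x)$ and $s_0>0$ depends only on $h$. In Appendix~\ref{aup} we construct, for every sufficiently large $x$, a normalized $f$ with mean wave number at most $x$ such that
\begin{align}\label{trial}
\int\!ds\,e^{-m\pi s}|\varphi|^2\le\frac{Ce^{-m\pi y/2}}{x+2},\qquad m=1,2.
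\end{align}

\section{Unavoidable tails of photon states}\label{lower}

For a photon wave function we set $\varphi(s,\n)=U_h[e^{-ikt_\n}f(k,\n)]$. From now on $|\varphi(s)|^2$ includes the sum over polarizations, the integral over $\n$, and the average with the weights $p_j$. Equations (\ref{ineq}) and (\ref{key}) remain valid with this convention. We shall bound $\nu$ and $\eta_N$ from below by the Fermi average
\begin{align}\label{fermi}
F_h=\int\!ds\,\frac{|\varphi(s)|^2}{1+e^{2\pi s}}.
\end{align}
Keeping only the range $s\le y/2+s_0$ and using Eq.~(\ref{key}), we get
\begin{align}\label{FL}
F_h\ge\frac{1}{(x+2)(1+e^{\pi y+2\pi s_0})}\ge C_1L(x).
\end{align}

We begin with $\nu$. We take $h=1$ and identify each wave function with its $\varphi$. For real $g$, the field (\ref{out}) is real and smooth, it is square integrable together with its gradient, and it vanishes near $\Omega$. By Eqs.~(\ref{iso}) and (\ref{wT}), its vector $w_T$ is $e^{ikt_\n}g_+{\bm e}$. This vector belongs to $\Sx$, because $\|w_T\|^2\le\|T\|\,\|{\bm\nabla}T\|$ allows us to cut the field off at infinity.

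According to Eq.~(\ref{Uout}), $\Sx$ thus contains $\sqrt{\rho_1(-s)}\,\tilde v(s){\bm e}(\n)$ for all real $v\in C_c^\infty(\mathbb R\setminus\{0\})$. The norm of this vector is equivalent to the Sobolev $H^{1/2}$ norm of $v$, and $C_c^\infty(\mathbb R\setminus\{0\})$ is dense in $H^{1/2}(\mathbb R)$. Expanding in a real basis of vectors ${\bm e}(\n)$, we conclude that $\Sx$ contains every square-integrable $w$ with $w(s,\n)=e^{-\pi s}w^*(-s,\n)$.

Let $q=e^{-2\pi s}$ and $(J\psi)(s,\n)=\psi^*(-s,\n)$. It follows that for every $\psi$ supported in $s>0$,
\begin{align}\label{wpsi}
w[\psi]=\sqrt q\,\psi+J\psi\in\Sx.
\end{align}
The map $\psi\mapsto w[\psi/\sqrt{1+q}]$ is a real-linear isometry, and
\begin{align}
&|\langle w[\psi],\varphi\rangle|^2+|\langle w[i\psi],\varphi\rangle|^2\nonumber\\
&\qquad=2|\langle\sqrt q\,\psi,\varphi\rangle|^2+2|\langle J\psi,\varphi\rangle|^2.
\end{align}
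We apply the isometry to $\psi_j$ and $i\psi_j$, where the $\psi_j$ form an orthonormal basis on $s>0$, and insert the resulting vectors in Eq.~(\ref{nu}). Parseval's identity gives
\begin{align}
\nu\ge\int_0^\infty\!\!ds\,\frac{q|\varphi(s)|^2+|\varphi(-s)|^2}{1+q}=F_1.
\end{align}
This proves the first bound in Eq.~(\ref{m2}). Since $F_1$ is strictly positive at any energy, it also reproduces the impossibility theorem of \cite{bb}.

To obtain Eq.~(\ref{m1}), note that $s+\omega_1=2s/(1-e^{-\pi s})\ge2s_+$, where $s_+=\max(s,0)$. By Eq.~(\ref{ineq}), the mean value of $s_+$ is at most $x/2$. The Fermi function is decreasing, and it is convex for $s\ge0$. Replacing $s$ by $s_+$ in Eq.~(\ref{fermi}) and applying Jensen's inequality, we find $F_1\ge1/(1+e^{\pi x})$.

For the densities we take $h=\frac12$. The argument is a version of the exterior energy inequality for waves \cite{dkm}. Let $Z$ be a finite sum of the functions $e^{ikt_\n}\tilde g\,{\bm e}$ that appear in Eq.~(\ref{out}), with orthonormal vectors ${\bm e}$. Since $\W[Z]$ vanishes in $\Omega$ and $\W$ is an isometry,
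\begin{align}
\int_{\rr\notin\Omega}\!d^3r\,|\W[f]|^2\ge\frac{|\langle Z,f\rangle|^2}{\|Z\|^2}.
\end{align}
Equation (\ref{Uout}) gives $\|\tilde g\|^2=2\pi\|g\|^2=4\pi\|v\|^2=2\|\tilde v\|^2$. It also turns $\langle Z,f\rangle$ into the scalar product of $\sum\tilde v\,{\bm e}$ with $\sqrt{\rho_{1/2}(-s)}\,\varphi$. The sums $\sum\tilde v\,{\bm e}$ are dense in $L^2$. Taking the supremum and averaging with the weights $p_j$, we obtain
\begin{align}
\eta_N\ge\frac12\int\!ds\,\rho_{1/2}(-s)|\varphi|^2=F_{1/2}.
\end{align}
Finally, $\eta_E$ is the value of $\eta_N$ for the density matrix $\sqrt k\,\gamma\sqrt k/x$, whose mean wave number is $x_E$. This completes the proof of Eq.~(\ref{m2}).

\section{Optimally localized photon states}\label{upper}

Now let $\Omega$ be the unit ball. All four measures are at most 1, and $L$ is bounded away from zero on bounded intervals. It is therefore enough to prove part (ii) for large $x$.

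Suppose that both $\varphi=U_hf$ and $e^{-\pi s}\varphi$ are square integrable. We define the {\em partner} $f^\sharp$ of $f$ by
\begin{align}\label{partner}
U_hf^\sharp=e^{\pi s}\varphi^*(-s),\qquad\|f^\sharp\|=\|e^{-\pi s}\varphi\|.
\end{align}
By Eq.~(\ref{Uin}), the partner of $g_+$ is $(g^*)_+$ for every pulse supported in $|t|<1$. If we write $\varphi=\sqrt{\rho_h}\,\tilde v$, then $\|f\|^2+\|f^\sharp\|^2$ is equivalent to the squared $H^{h-1/2}$ norm of $v$. Since $C_c^\infty(\mathbb R)$ is dense in this space, there are pulses $g_l$ supported in $|t|<1$ such that $(g_l)_+\to f$ and $(g_l^*)_+\to f^\sharp$ in $L^2$.

For $h=2$ we have $k^2\tilde g=\sqrt{6k}\,g_+$ at $k>0$. We integrate Eq.~(\ref{in}) with a test function $T$, use Eq.~(\ref{wT}), and pass to the limit. The result is
\begin{align}\label{swap}
\langle w,f{\bm e}_0\rangle=-\langle f^\sharp{\bm e}_0,w\rangle\qquad(w\in\Sx).
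\end{align}
Thus exterior fields couple to the photon $f{\bm e}_0$ only as strongly as they couple to its partner. Bessel's inequality, applied to the real and imaginary parts of Eq.~(\ref{swap}), gives $\nu\le\|f^\sharp\|^2$. For the function in Eq.~(\ref{trial}) this is at most $CL(x)$.

For $h=\frac52$ we have $k^2\tilde g=\sqrt{24}\,g_+$ at $k>0$. In the limit, Eq.~(\ref{in}) becomes $\W[f{\bm e}_0]=-\W[f^\sharp{\bm e}_0]^*$ outside the ball. Hence, for the function in Eq.~(\ref{trial}),
\begin{align}
\int_{r>1}\!d^3r\,|\W[f{\bm e}_0]|^2\le\|f^\sharp\|^2\le CL(x).
\end{align}
This is the required bound on $\eta_N$ for the photon $f{\bm e}_0$. It is also the required bound on $\eta_E$ for the photon proportional to $k^{-1/2}f{\bm e}_0$, which has $x_E\le x$.

It remains to check that the last wave function is normalizable. The functions $k^2\tilde g_l$ converge in $L^2(\mathbb R)$, and they are Fourier transforms of functions supported in $[-1,1]$. They therefore converge locally uniformly to an entire function. This function vanishes at $k=0$, so $\int dk\,|f|^2/k$ is finite.

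\section{Single photons and strictly localized states}\label{fidelity}

To bound $\delta$ from below we use an exterior measurement, as was done in \cite{grs,rgs}, but we adapt it to the modular wave function. Take $h=1$ and a unit vector $\psi$ supported in $s>0$. By Eq.~(\ref{wpsi}), the operator
\begin{align}
\hat b=a(J\psi)+a^\dagger(\sqrt q\,\psi)=\frac{X(w[\psi])-iX(w[i\psi])}{2}
\end{align}
is built from exterior fields. The observable $O=\hat b^\dagger\hat b$ has the mean value $n_0=\langle\psi,q\psi\rangle\le1$ in the vacuum. In the state $f$ its mean value is $n_0+\Delta$, where
\begin{align}
\Delta=|\langle J\psi,\varphi\rangle|^2+|\langle\sqrt q\,\psi,\varphi\rangle|^2\le1.
\end{align}
On states with at most two photons, $\hat b^\dagger$ has norm at most $\sqrt3+\sqrt2<\sqrt{10}$. Both variances of $O$ are therefore at most $10(n_0+\Delta)$.

A strictly localized vector $\Psi$ gives the vacuum values for all moments of exterior fields. Let $d=1-|\langle\Psi|f\rangle|^2$, and consider the identity
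\begin{align}
\Delta\langle\Psi|f\rangle=\langle(O-n_0)\Psi|f\rangle-\langle\Psi|(O-n_0-\Delta)f\rangle.
\end{align}
The vector $(O-n_0)\Psi$ is orthogonal to $\Psi$, and $(O-n_0-\Delta)f$ is orthogonal to $f$. Each term on the right is thus at most $[10(n_0+\Delta)d]^{1/2}$ in modulus. It follows that $\Delta^2(1-d)\le40(n_0+\Delta)d$, and so
\begin{align}\label{dlow}
\delta\ge\frac{\Delta^2}{41(n_0+\Delta)}.
\end{align}

Let $\sigma=y/2+s_0$, so that $M(\sigma)\ge1/(x+2)$. If at least half of this weight lies at $s<0$, we choose $J\psi$ proportional to $1_{s<0}\varphi$. Then $\Delta\ge1/(2x+4)$, and Eq.~(\ref{m3}) follows.

Otherwise one of the intervals $I_j=(\sigma-j-1,\sigma-j]\cap(0,\infty)$, $j\ge0$, carries a weight $\mu_j\ge2^{-j-2}/(x+2)$. We choose $\psi$ proportional to $1_{I_j}\varphi$. With $q_j=e^{-2\pi(\sigma-j)}$, we have $\Delta\ge q_j\mu_j$ and $n_0\le e^{2\pi}q_j$. The right side of Eq.~(\ref{dlow}) increases with $\Delta$, so
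\begin{align}
\delta\ge\frac{q_j\mu_j^2}{41(e^{2\pi}+1)}\ge\frac{e^{-2\pi\sigma}(e^{2\pi}/4)^j}{C(x+2)^2}.
\end{align}
This again gives Eq.~(\ref{m3}).

For the upper bound we need the following theorem of Alberti on Uhlmann's transition probability \cite{alberti}. For a von Neumann algebra $\mathcal M$ and two unit vectors $|0\rangle$ and $|f\rangle$,
\begin{align}\label{alb}
\sup_V|\langle f|V|0\rangle|^2=\inf_Q\,\langle0|Q|0\rangle\langle f|Q^{-1}|f\rangle.
\end{align}
Here $V$ runs over the unitary operators that commute with $\mathcal M$, and $Q$ runs over the positive invertible elements of $\mathcal M$. We take the algebra generated by $e^{iX(w)}$, $w\in\Sx$. Every vector $V|0\rangle$ is then strictly localized.

Let $\Omega$ be the ball, and let $f$ be the function in Eq.~(\ref{trial}) with $h=2$. The factor ${\bm e}_0$ will be understood. We split $f=\sum_jf^{(j)}$ by restricting $\varphi$ to the intervals $[j,j+1)$, $j\in\mathbb Z$. Equation (\ref{swap}) holds for each piece. We expand $|\langle f,w\rangle|^2$ and, in each term, replace the piece with the larger index by its partner. For $w\in\Sx$ this gives
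\begin{gather}
|\langle f,w\rangle|^2=-{\rm Re}\langle\tau,w\otimes w\rangle,\label{tau}\\
\tau=\sum_j\Big(f^{(j)}+2\sum_{i<j}f^{(i)}\Big)\otimes f^{(j)\sharp}.
\end{gather}
By Eqs.~(\ref{partner}) and (\ref{trial}),
\begin{align}\label{taub}
\|\tau\|&\le2\sum_je^{-\pi j}M(j+1)\nonumber\\
&\le C\!\int\!ds\,e^{-\pi s}|\varphi|^2\le\frac{Ce^{-\pi y/2}}{x+2}.
\end{align}

Let $\zeta$ be the two-photon vector equal to $-\sqrt2$ times the symmetric part of $\tau$. The expectation value of $e^{iX(w)}$ in the state $f$ is $(1-|\langle f,w\rangle|^2)e^{-\|w\|^2/2}$. The two-photon part of $e^{iX(w)}|0\rangle$ is $-e^{-\|w\|^2/2}\,w\otimes w/\sqrt2$. Equation (\ref{tau}) therefore says that
\begin{align}\label{diff}
\langle f|Q|f\rangle-\langle0|Q|0\rangle=\tfrac12\big(\langle\zeta|Q|0\rangle+\langle0|Q|\zeta\rangle\big)
\end{align}
for $Q=e^{iX(w)}$. By linearity and weak continuity, this holds for all $Q\in\mathcal M$.

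Now let $Q\in\mathcal M$ be positive and invertible, with the spectral distributions $P_0$ in the vacuum and $P_1$ in the state $f$. Applying Eq.~(\ref{diff}) to bounded real functions $\phi$ of $Q$, we obtain
\begin{align}
\Big|\int\phi\,d(P_1-P_0)\Big|\le\|\zeta\|\Big(\int\phi^2dP_0\Big)^{1/2}.
\end{align}
Hence $dP_1=p\,dP_0$, with $\int(p-1)^2dP_0\le\|\zeta\|^2$. The Schwarz inequality then gives
\begin{align}
&\langle0|Q|0\rangle\langle f|Q^{-1}|f\rangle\ge\Big(\int\!\sqrt p\,dP_0\Big)^2\nonumber\\
&\quad=\Big(1-\frac12\int(\sqrt p-1)^2dP_0\Big)^2\ge1-\|\zeta\|^2.
\end{align}
From Eqs.~(\ref{alb}) and (\ref{taub}) we conclude that $\delta\le2\|\tau\|^2\le CL(x)/(x+2)$. This completes the proof of part (ii).

\section{Conclusions}

We have replaced the statement that photons cannot be sharply localized by a law that says how closely they can approach sharp localization. One function $L$ governs the visibility of photons in exterior field measurements, the tail of their number density, and the tail of their energy density. Asymptotically, each wavelength added to the diameter of the ball lowers the optimal tail by the factor $e^{\pi^2}\approx2\times10^4$. A source confined to a region and operated on demand can produce only strictly localized states \cite{gs}. Equation (\ref{m3}) therefore limits the fidelity of its output with any single photon of a given energy. The optimal state depends on the radius, so there is no conflict with the slower than exponential fall-off of a fixed state \cite{loc}.

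We have not computed the best constants $C_1$ and $C_2$, and we have proved sharpness only for the ball. For elongated regions our lower bounds hold, but the optimal exponent may depend on the shape.

\appendix
\section{}\label{aU}

We construct $U_h$ and prove Eqs.~(\ref{Uin})--(\ref{ineq}). The map is a form of the known correspondence between Laguerre and Meixner-Pollaczek functions \cite{koorn}. For complex $\alpha$ with $0<{\rm Re}\,\alpha<\pi/2$, let
\begin{align}
f_\alpha(k)=\frac{k^{h-1/2}e^{-k\tan\alpha}}{\sqrt{\Gamma(2h)}\,\cos^{2h}\alpha}.
\end{align}
With $\beta=\alpha^*+\alpha'$, direct integration gives
\begin{align}
\langle f_\alpha,f_{\alpha'}\rangle&=\sin^{-2h}\beta,\\
\langle f_\alpha,kf_{\alpha'}\rangle&=h\,\frac{\cos\beta+\cos(\alpha^*-\alpha')}{\sin^{2h+1}\beta}.\label{kel}
\end{align}
On the other hand, Eq.~5.13.2 of \cite{dlmf}, continued analytically to $0<{\rm Re}\,\beta<\pi$, reads
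\begin{align}\label{gam}
\int\!ds\,\rho_h(s)e^{-2\beta s}=\sin^{-2h}\beta.
\end{align}
Therefore the assignment
\begin{align}
U_hf_\alpha=\sqrt{\rho_h(s)}\,e^{-2\alpha s}
\end{align}
preserves scalar products. By the uniqueness of Laplace and Fourier transforms, the $f_\alpha$ span a dense subspace of $L^2((1+k)dk)$ and their images span a dense subspace of $L^2(ds)$. Hence $U_h$ extends to a unitary map.

Take $\alpha=\epsilon-i\xi/2$, integrate $f_\alpha$ with $v(\xi)$, and let $\epsilon\downarrow0$. Then $\tan\alpha\to-i\tanh(\xi/2)$ and $\cos\alpha\to\cosh(\xi/2)$, so the integral tends pointwise to $g_+$. Its image $\sqrt{\rho_h}\,e^{-2\epsilon s}\tilde v$ converges in $L^2$. This proves Eq.~(\ref{Uin}). Equation (\ref{Uout}) follows in the same way from $\alpha=\pi/2-\epsilon-i\xi/2$, for which $\tan\alpha\to-i\coth(\xi/2)$ and $\cos\alpha\to i\sinh(\xi/2)$.

The duplication formula for the gamma function shows that $Y=\sqrt{\omega_h\rho_h}$ is given by
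\begin{align}
Y(s)=\frac{2^{2h-1}e^{\pi s/2}}{\pi\sqrt{\Gamma(2h)}}\,\Gamma\big(\tfrac{h+1+is}{2}\big)\Gamma\big(\tfrac{h+1-is}{2}\big).
\end{align}
This function is analytic for $|{\rm Im}\,s|<h+1$. The same formula gives, for real $s$,
\begin{align}
|Y(s\pm i/2)|^2=h\rho_{h+1/2}(s).
\end{align}

Let $f=\sum c_\alpha f_\alpha$ be a finite sum. Then $u=YP$, where $P(s)=\sum c_\alpha e^{-2\alpha s}$. Differentiation of Eq.~(\ref{gam}) with respect to $\beta$ shows that the first term in Eq.~(\ref{kel}) contributes $\int ds\,s|\varphi|^2$ to the energy. By Eq.~(\ref{gam}) with $h+\frac12$ in place of $h$, the second term contributes
\begin{align}
\frac12\sum_\pm\int\!ds\,h\rho_{h+1/2}|P(s\pm\tfrac i2)|^2=\frac12\sum_\pm\int\!ds\,|u(s\pm\tfrac i2)|^2.
\end{align}
The function $u$ decays exponentially in the strip $|{\rm Im}\,s|\le\frac12$. Shifting the contour turns the last expression into
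\begin{align}
\|u\|_*^2=\int\!\frac{d\theta}{2\pi}\cosh\theta\,|\tilde u(\theta)|^2.
\end{align}
This proves Eq.~(\ref{energy}) for finite sums. Since $\cosh\theta\ge1+\theta^2/2$, it also proves Eq.~(\ref{ineq}) for them. The inequality extends to all $f$ of finite energy by density and lower semicontinuity, because $s+\omega_h$ is bounded below.

Finally, we extend Eq.~(\ref{energy}) to all $u$ with $\|u\|_*<\infty$. The functions $1/\omega_h$ and $s/\omega_h$ are bounded, so $\|f\|^2$ and both terms on the right of Eq.~(\ref{energy}) are bounded by $C\|u\|_*^2$. It is thus enough to approximate $u$ in this norm by finite sums $YP$. Hermite functions span a dense subspace, so we may assume that $u$ is one of them. Then $ue^{\pi s/2}/Y$ is entire and has Gaussian decay in every horizontal strip. It is therefore equal to $\tilde v$ for a continuous $v(\xi)=O(e^{-|\xi|})$, and
\begin{align}
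u(s)=\int\!d\xi\,v(\xi)\,Y(s)e^{-2(\pi/4-i\xi/2)s}.
\end{align}
The function multiplying $v(\xi)$ has the norm $\|\cdot\|_*=O(e^{|\xi|/2})$. The integral converges in this norm, and its Riemann sums give the approximation.

\section{}\label{alow}

We prove Eq.~(\ref{key}). We drop the index $h$ and choose $K$ such that $|\omega-|s||\le K$ and $|\omega'|\le K$. Let
\begin{align}
K'=K+K^2/8,\quad b=K'+2,\quad\kappa=y/2+b.
\end{align}
From $u=\sqrt\omega\,\varphi$ we obtain
\begin{align}
|u'|^2\ge\omega|\varphi'|^2-K|\varphi||\varphi'|\ge(\omega-1)|\varphi'|^2-\tfrac14K^2|\varphi|^2.
\end{align}
For $s\ge\kappa$ we have $\omega-1\ge y/2$ and $s+\omega\ge2s-K$. For $s<\kappa$ the integrand in Eq.~(\ref{ineq}) is at least $-K|\varphi|^2$. Therefore
\begin{align}\label{b1}
x+K'\ge\int_\kappa^\infty\!ds\left[2s|\varphi|^2+\frac y4|\varphi'|^2\right].
\end{align}

Let $\chi=\sin[\pi(s-\kappa)/2]$ on $[\kappa,\kappa+1]$ and $\chi=1$ for larger $s$. Adding the squared derivatives of $\chi\varphi$ and $\sqrt{1-\chi^2}\,\varphi$, we find
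\begin{align}\label{b2}
|(\chi\varphi)'|^2\le|\varphi'|^2+\tfrac14\pi^21_{[\kappa,\kappa+1]}|\varphi|^2.
\end{align}
The function $\chi\varphi$ vanishes at $\kappa$. On the half-line $t>0$ with the Dirichlet condition, the operator
\begin{align}\label{airy}
-\frac y4\frac{d^2}{dt^2}+2t
\end{align}
has the ground state ${\rm Ai}(2t/y^{1/3}-\lambda)$, with the eigenvalue $\lambda y^{1/3}$.

Write $M=M(\kappa+1)$, so that $\|\chi\varphi\|^2\ge1-M$. Equations (\ref{b1})--(\ref{airy}) give
\begin{align}
x+K'&\ge(2\kappa+\lambda y^{1/3})(1-M)-\tfrac1{16}\pi^2yM\nonumber\\
&\ge(x+2b)(1-M)-xM.
\end{align}
Consequently,
\begin{align}
M\ge\frac{b+2}{2x+2b}\ge\frac1{x+2}.
\end{align}
This is Eq.~(\ref{key}) with $s_0=b+1$. All inequalities above are between quadratic forms in $\varphi$, with coefficients fixed by the overall mean $x$. They may therefore be summed over directions, polarizations, and the components of a mixture.

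\section{}\label{aup}

We construct the function in Eq.~(\ref{trial}). Let $z$ be large, $\sigma=z/2$, and $\Lambda=\lambda z^{1/3}$. Let $A(t)$ be the normalized positive ground state of the operator (\ref{airy}) with $z$ in place of $y$, extended by zero to $t<0$. Then
\begin{align}\label{c0}
\int\!dt\left[\frac\sigma2A'^2+(2t-\Lambda)A^2\right]=0.
\end{align}
By scaling, $\|A'\|=O(z^{-1/3})$, $\|tA\|=O(z^{1/3})$, and $A(t)\le Cz^{-1/2}t$ for $t>0$.

Let $B$ be the convolution of $A$ with $e^{-t^2/2}/\sqrt{2\pi}$, so that $\tilde B=e^{-\theta^2/2}\tilde A$. It satisfies
\begin{gather}
\|B-A\|\le\|A'\|,\qquad\|tB\|=O(z^{1/3}),\label{c1}\\
0\le B(t)\le Cz^{-1/2}(1+|t|)e^{-t_-^2/2},\label{c2}
\end{gather}
where $t_-=\min(t,0)$. We choose
\begin{align}
\varphi(s)=\sqrt{\frac{\sigma}{\omega(s)}}\,B(s-\sigma).
\end{align}
Equation (\ref{energy}) applies to this function. With $s=\sigma+t$ it gives
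\begin{align}\label{c3}
&\langle f,kf\rangle-(z+\Lambda)\|f\|^2=\int\!dt\,(s+\omega-z-\Lambda)\frac\sigma\omega B^2\nonumber\\
&\qquad+\sigma\int\!\frac{d\theta}{2\pi}(\cosh\theta-1)e^{-\theta^2}|\tilde A|^2.
\end{align}
Since $\cosh\theta-1\le\frac12\theta^2e^{\theta^2}$, the last term is at most $\frac12\sigma\|A'\|^2$.

In the first integral, the range $t<-\sigma/2$ contributes $o(1)$ because of Eq.~(\ref{c2}). For $t\ge-\sigma/2$ we have $\omega=\sigma+t+O(1)$, and hence
\begin{align}
(s+\omega-z-\Lambda)\frac\sigma\omega=2t-\Lambda+O\Big(1+\frac{t^2+\Lambda^2}{\sigma}\Big).
\end{align}
By Eq.~(\ref{c1}), the error term integrates to $O(1)$. Replacing $B^2$ by $A^2$ in the main term changes the integral by at most
\begin{align}
\|B-A\|\,\|(2t-\Lambda)(A+B)\|=O(1).
\end{align}
In view of Eq.~(\ref{c0}), the expression (\ref{c3}) is bounded above by a constant. The same estimates give $\|f\|^2=1+O(z^{-1/3})$. After normalization, the mean wave number is thus at most $z+\lambda z^{1/3}+C_0$, with a constant $C_0>0$. For $z=y(x)-C_0$ it is at most $x$.

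Finally, $\omega(s)\ge(1+|s|)/C$ and $\sigma\le(1+|s|)(1+|t|)$. Equation (\ref{c2}) then gives
\begin{align}
|\varphi(\sigma+t)|^2\le\frac Cz(1+|t|)^3e^{-t_-^2}.
\end{align}
For $m=1,2$ it follows that $\int ds\,e^{-m\pi s}|\varphi|^2\le Ce^{-m\pi z/2}/z$. Since $z=y-C_0$ and $z/x\to1$, this is Eq.~(\ref{trial}).

\end{document}
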